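\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}

\title{Fair Repeated Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{repeated matching}, $N$ agents are matched to $N$ items in each of $T$ rounds, and the value of an item to an agent depends on how often she has already had it.
Caragiannis and Narang asked whether some repeated matching is always envy-free up to one good (EF1), and proved this when $T \bmod N \in \{0,1,2,N-1\}$.

We answer the question affirmatively for all $N$, all $T$, and all nonnegative values.
We sum the rounds into one aggregated problem, solve it by rounding a fractional market equilibrium, and decompose the solution into matchings by total unimodularity.
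If values do not increase with use, the repeated matching can also be chosen Pareto optimal. If they may increase, this can be impossible.

The aggregated problem can be solved under polymatroid constraints on the supply, which gives EF1 and Pareto optimal reviewer assignments and course allocations.
We also find EF1 partitions of a base-orderable matroid into bases in strongly polynomial time, for any number of agents with two-valued additive valuations.
\end{abstract}

\section{Introduction}
\label{sec: intro}

A basic question in fair division is which fairness guarantees survive when the allocation must satisfy constraints.
With indivisible goods envy cannot always be avoided, and the usual requirement is \emph{envy-freeness up to one good} (EF1): any envy must disappear when a suitable good is removed from the envied bundle \cite{LMMS04,Bud11}.
Without constraints, EF1 allocations exist for all monotone valuations \cite{LMMS04}.
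They can be chosen Pareto optimal for additive valuations \cite{CKM19,BKV18}, but not always for submodular ones \cite{MS26}.

In this work we study \emph{repeated matchings}, in the model of Caragiannis and Narang \cite{CN24}.
There are $N$ agents, $N$ items and $T$ rounds, and a perfect matching between agents and items is chosen in each round.
Agent $i$ obtains the value $v^i(g,t)\ge 0$ the $t$-th time she receives item $g$.
For instance, $N$ laboratories may share $N$ instruments on a weekly basis. One laboratory may need an instrument only once, while another gains nothing from it before the third week of use.
Caragiannis and Narang proved that an EF1 repeated matching exists if the agents have identical values, or if $T \bmod N\in\{0,1,2,N-1\}$.
They asked whether one always exists, and whether EF1 is compatible with Pareto optimality.
To our knowledge both questions have remained open. The first case not covered by their existence results is $N=5$, $T=3$.

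The heart of the matter is the case $T<N$, with the requirement that no agent receives an item twice.
Two constraints then act together: the bundles have equal size, and the copies of an item go to different agents.
Each of them alone is a partition matroid constraint, under which EF1 allocations exist by a theorem of Biswas and Barman \cite{BB18}.
Together they form a laminar matroid constraint, and for such constraints the general existence question is open from four agents on \cite{CS26}.
The same two constraints occur in reviewer assignment, where the EF1 algorithm of Payan and Zick \cite{PZ22} needs extra assumptions to guarantee that every paper gets enough reviewers.

The result closest to ours is due to Cookson, Shah and Verma \cite{CSV26}. They showed that EF1 and Pareto optimality are compatible for additive valuations when the only constraint is that the bundle sizes are balanced.
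One cannot apply this by regarding the copies of an item as separate goods. An agent could then receive two of them, and her value for the second is unrelated to her value for the first.

\paragraph{Polyhedral approach.}
We use the aggregation and decomposition method that Del Pia, Ferris and Michini \cite{DFM17} developed for symmetric congestion games.
They add up the strategies of the players, write the objective in terms of the successive units of each resource, and optimize over the dilated strategy polytope. The individual strategies are then recovered from the integer decomposition property of totally unimodular systems.
In our setting the rounds take the place of the players. Every round has the same matching polytope, and values depend only on the sum of the $T$ matchings.

Since fairness does not come with an objective function, we have to find one.
We maximize a weighted sum of the agents' values, and obtain the weights from a fixed point theorem, as in \cite{Mah26,IM25,CSV26}.
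Fairness is certified by prices, as in \cite{BKV18}. The fractional optimum is rounded along the price order with the method of Budish, Che, Kojima and Milgrom \cite{BCKM13}.
To our knowledge, the comparison of bundles of equal size through interlacing lists of prices originates in \cite{CSV26}.
We add two ingredients. The first is a truncation of the prices, different for each agent, which accounts for items held by several agents. The second is a rule for the weights that keeps them positive and requires no perturbation of the values.

\paragraph{Our results.}
We prove that the aggregated problem has an EF1 and Pareto optimal solution whenever values do not increase with use (Theorem~\ref{t: aggregated}).
We deduce that an EF1 repeated matching exists for all nonnegative values, and that it can be chosen Pareto optimal for nonincreasing values (Theorem~\ref{t: repeated}).
For nondecreasing values the two properties can be incompatible (Proposition~\ref{p: negative}).
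This answers both questions above.

Theorem~\ref{t: polymatroid} allows the supply to vary in a polymatroid base polytope. It yields EF1 and Pareto optimal solutions for reviewer assignment and course allocation.
Finally, prices also give a convex potential function for allocation under a matroid constraint.
Dror, Feldman and Segal-Halevi \cite{DFS23} found EF1 allocations under a base-orderable matroid for three agents with binary valuations. Theorem~\ref{t: matroid} does so for any number of agents.

Theorems~\ref{t: aggregated}--\ref{t: polymatroid} are existence results, and we do not give a polynomial-time algorithm for the fixed point.
We also do not address the question of \cite{CN24} on values of both signs, or the existence of EF1 allocations under general matroid constraints.

\section{Preliminaries}
\label{sec: definitions}

There are $N$ agents and a set $G$ of $m$ items.
For $x\in\R^G$ and $S\subseteq G$ we write $x(S)=\sum_{g\in S}x_g$.
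The unit vector of item $g$ is $e_g$, and $\one$ is the all-ones vector.

\paragraph{Multi-unit instances.}
Let $r$ be a positive integer, let $u\in\Z_+^G$, and define
\[
P=\{x\in\R^G : 0\le x\le u,\ x(G)=r\}.
\]
A \emph{bundle} is an integer vector in $P$.
A \emph{multi-unit instance} consists of $P$, an integer \emph{supply} vector $c\in N\cdot P$, and numbers $v^i(g,t)\ge0$ for each agent $i$, item $g$, and $t=1,\dots,u_g$.
The value to agent $i$ of an integer vector $a$ with $0\le a\le u$ is
\[
v^i(a)=\sum_{g\in G}\sum_{t=1}^{a_g}v^i(g,t).
\]
The values are \emph{nonincreasing} if every $v^i(g,t)$ is nonincreasing in $t$. This holds automatically when $u\le\one$.

An \emph{allocation} is a list $b=(b^1,\dots,b^N)$ of bundles with sum $c$.
It is \emph{EF1} if for all agents $i,j$ there is an item $h$ with $b^j_h\ge1$ and $v^i(b^i)\ge v^i(b^j-e_h)$.
It is \emph{Pareto optimal} if no allocation gives every agent at least the same value and some agent a larger value.
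An allocation that maximizes $\sum_i\alpha_iv^i(b^i)$ for positive weights $\alpha_i$ is Pareto optimal.

\paragraph{Repeated assignments.}
We work in a model slightly more general than that of \cite{CN24}.
Let $k$ be a positive integer and let $d\in\{0,\dots,N\}^G$ satisfy $d(G)=Nk$.
In one round, each agent receives $k$ different items, and item $g$ is given to $d_g$ agents.
Thus a round is an integer point of
\[
R=\Big\{(y^1,\dots,y^N) : y^i\in[0,1]^G,\ y^i(G)=k \text{ for all } i,\ \sum_{i=1}^Ny^i=d\Big\}.
\]
A \emph{repeated assignment} is a sequence of $T$ rounds. A \emph{repeated matching} is the case $k=1$, $d=\one$.
The sum of the $T$ rounds is an allocation of the multi-unit instance with $r=Tk$, $u=T\one$ and $c=Td$, which we call the \emph{aggregated instance}.
The values obtained by the agents, and the EF1 property, are defined through this sum.

The equations defining $R$ have the incidence matrix of a bipartite graph as their matrix, and this matrix is totally unimodular (TU).
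Baum and Trotter \cite{BT78} proved that if a polytope $R$ is defined by a TU matrix and an integer right-hand side, then each integer point of $T\cdot R$ is a sum of $T$ integer points of $R$.
Since the integer points of $T\cdot R$ are the allocations of the aggregated instance, we have the following.

\begin{proposition}
\label{p: decomposition}
Every allocation of the aggregated instance is the sum of the rounds of a repeated assignment.
\end{proposition}

For matchings, this observation is also the starting point of \cite{CN24}.

\paragraph{Roundings and fixed points.}
An \emph{upper set} of $p\in\R^G$ is a set $\{g:p_g\ge\lambda\}$ with $\lambda\in\R$.
An integer vector $a$ is a \emph{$p$-rounding} of $x\in P$ if
\begin{equation}
\label{e: rounding}
\lfloor x(S)\rfloor\le a(S)\le\lceil x(S)\rceil
\end{equation}
whenever $S$ is a singleton or an upper set of $p$.
As $G$ is an upper set, every $p$-rounding is a bundle.
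The next statement is a special case of the rounding theorem in \cite{BCKM13}. We include its proof in the Appendix.

\begin{proposition}
\label{p: rounding}
Let $p\in\R^G$, and let $x^1,\dots,x^N\in P$ have an integer sum.
Then there are $p$-roundings $b^1,\dots,b^N$ of $x^1,\dots,x^N$ with the same sum.
\end{proposition}

We also use Kakutani's theorem \cite{Kak41}.
Let $K$ be a nonempty compact convex subset of a Euclidean space, and let $\Phi$ assign a nonempty convex set $\Phi(z)\subseteq K$ to each $z\in K$.
If the graph of $\Phi$ is closed, then $z\in\Phi(z)$ for some $z\in K$.

\section{EF1 repeated matchings}
\label{sec: main}

\paragraph{The aggregated problem.}
We begin with multi-unit instances.

\begin{theorem}
\label{t: aggregated}
Every multi-unit instance with nonincreasing values has an EF1 allocation that maximizes $\sum_i\alpha_iv^i(b^i)$ for some positive weights $\alpha_1,\dots,\alpha_N$.
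In particular, it has an allocation that is EF1 and Pareto optimal.
\end{theorem}

The proof attaches a number, called a level, to the fractional bundle of each agent. After rounding, the envy that remains when one good is removed is bounded by a difference of levels.
We first define levels for a single agent.

Fix an agent $i$, and extend $v^i$ to the box $0\le x\le u$ by interpolating linearly in each summand.
For a weight $\alpha>0$ and prices $p\in\R^G$, the \emph{demand} $D^i(\alpha,p)$ is the set of maximizers of $\alpha v^i(x)-p\cdot x$ over $P$.
This function is concave in $x$ and continuous in $(\alpha,p,x)$. Hence the demand is nonempty and convex, and $D^i$ has a closed graph.

The \emph{surplus} of the $t$-th unit of item $g$ is $s(g,t)=\alpha v^i(g,t)-p_g$.
There are $u(G)\ge r$ units.
Let $q=q^i(\alpha,p)$ be the $r$-th largest surplus, counted with multiplicity. It is continuous in $(\alpha,p)$.

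\begin{proposition}
\label{p: demand}
Let $x\in D^i(\alpha,p)$ and let $b$ be a $p$-rounding of $x$. Then $b\in D^i(\alpha,p)$, and the following hold.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $a$ is an integer vector with $0\le a\le u$ and $a(G)=r-1$, then
\[
\alpha\big(v^i(a)-v^i(b)\big)\le p\cdot a-(p\cdot b+q).
\]
\item If $p_g<-q$, then $b_g=u_g$.
\item Some item $h$ with $b_h\ge1$ has $p_h\ge-q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell_g$ be the number of units of $g$ with surplus larger than $q$, and $\bar\ell_g$ the number with surplus at least $q$.
By the choice of $q$ we have $\ell(G)<r\le\bar\ell(G)$.
On the box $0\le y\le u$, consider
\[
\varphi(y)=\alpha v^i(y)-p\cdot y-q\,y(G).
\]
This function is separable, and its successive slopes in $y_g$ are the nonincreasing numbers $s(g,t)-q$.
Its maximizers on the box are therefore the vectors with $\ell\le y\le\bar\ell$.
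Some of them lie in $P$, and $y(G)$ is constant on $P$, so
\[
D^i(\alpha,p)=\{y\in P:\ell\le y\le\bar\ell\}.
\]
Since $\ell$ and $\bar\ell$ are integer, \eqref{e: rounding} for singletons gives $b\in D^i(\alpha,p)$.

Statement (i) is the inequality $\varphi(a)\le\varphi(b)$.
If $p_g<-q$, then every unit of $g$ has surplus at least $-p_g>q$. Thus $\ell_g=u_g$, which gives (ii).
Finally, $\ell(G)<b(G)$ implies $\ell_h<b_h\le\bar\ell_h$ for some $h$.
Then $s(h,b_h)=q$, so $p_h=\alpha v^i(h,b_h)-q\ge-q$, which is (iii).
\end{proof}

Define the \emph{truncated prices} $\pi$ and the \emph{correction} $\Delta$ of agent $i$ by
\[
\pi_g=\max\{p_g,-q\},\qquad \Delta=\sum_{g\in G}u_g(\pi_g-p_g).
\]
Both are continuous in $(\alpha,p)$.
For $x\in P$ and $t=1,\dots,r-1$, let $Q_t(x,\pi)$ be the set of all $\lambda\in\R$ such that
\begin{equation}
\label{e: quantile}
x(\{g:\pi_g>\lambda\})\ \le\ t\ \le\ x(\{g:\pi_g\ge\lambda\}).
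\end{equation}
Informally, $\lambda$ is the truncated price reached after taking the $t$ most expensive units of $x$.
The set of \emph{levels} of $x$ for agent $i$ is
\[
\Theta^i(\alpha,p,x)=\{\lambda_1+\dots+\lambda_{r-1}-\Delta : \lambda_t\in Q_t(x,\pi)\text{ for all }t\},
\]
where the sum is empty if $r=1$.
The routine proof of the next proposition is in the Appendix.

\begin{proposition}
\label{p: closed}
For all $\alpha>0$, $p\in\R^G$ and $x\in P$, the set $\Theta^i(\alpha,p,x)$ is a nonempty interval.
These intervals are uniformly bounded when $(\alpha,p)$ ranges over a compact set, and $\Theta^i$ has a closed graph.
\end{proposition}

The useful property of a level is that it satisfies the following two inequalities for every rounding.

\begin{proposition}
\label{p: level}
Let $x\in D^i(\alpha,p)$ and $\tau\in\Theta^i(\alpha,p,x)$.
Let $b$ be a $p$-rounding of $x$, and let $h$ maximize $p_h$ among the items with $b_h\ge1$. Then
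\[
p\cdot(b-e_h)\ \le\ \tau\ \le\ p\cdot b+q .
\]
\end{proposition}

\begin{proof}
Write $\tau=\lambda_1+\dots+\lambda_{r-1}-\Delta$ with $\lambda_t\in Q_t(x,\pi)$.
Since $\pi_g$ is a nondecreasing function of $p_g$, the two sets in \eqref{e: quantile} are upper sets of $p$.
As $t$ is an integer, \eqref{e: rounding} gives
\[
b(\{g:\pi_g>\lambda_t\})\ \le\ t\ \le\ b(\{g:\pi_g\ge\lambda_t\}).
\]
Let $\sigma_1\ge\dots\ge\sigma_r$ be the truncated prices of the $r$ units of $b$.
The last display says that $\sigma_{t+1}\le\lambda_t\le\sigma_t$.
Summing over $t$, we obtain
\[
\pi\cdot b-\sigma_1\ \le\ \tau+\Delta\ \le\ \pi\cdot b-\sigma_r .
\]
By Proposition~\ref{p: demand}(ii) we have $\pi\cdot b=p\cdot b+\Delta$.
By Proposition~\ref{p: demand}(iii) we have $\sigma_1=p_h$.
By the definition of $\pi$ we have $\sigma_r\ge-q$.
Substituting these three facts proves the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: aggregated}]
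Let $V=\max_i v^i(u)$, which bounds the value of every unit and of every bundle.
Each $v^i$ takes finitely many values on the integer vectors between $0$ and $u$.
Choose $\delta>0$ such that, for each $i$, any two distinct such values differ by at least $\delta$.
Set
\[
L=1+V/\delta,\qquad \Pi=m(LV+1).
\]
By Proposition~\ref{p: closed}, some compact interval $J$ contains $\Theta^i(\alpha,p,x)$ for all $i$, $\alpha\in[1,L]$, $p\in[0,\Pi]^G$ and $x\in P$.

In the first step we choose weights, prices, fractional bundles and levels simultaneously.
Let $K=[1,L]^N\times[0,\Pi]^G\times P^N\times J^N$.
To a point $(\alpha,p,x,\tau)\in K$ we assign the set of all $(\hat\alpha,\hat p,\hat x,\hat\tau)\in K$ such that $\hat p$ maximizes $\hat p\cdot(\sum_ix^i-c)$ over $[0,\Pi]^G$ and, for every agent $i$,
\begin{align}
\hat\alpha_i&=\min\Big\{L,\ 1+\frac{\max_j\tau_j-\tau_i}{\delta}\Big\},\label{e: weights}\\
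\hat x^i&\in D^i(\alpha_i,p),\nonumber\\
\hat\tau_i&\in\Theta^i(\alpha_i,p,x^i).\nonumber
\end{align}
This set is a product of nonempty convex sets, and each factor has a closed graph.
By Kakutani's theorem there is a fixed point, which we denote by $(\alpha,p,x,\tau)$.

Next, we show that the excess demand $z=\sum_ix^i-c$ is zero.
Suppose not. Since $z(G)=0$, the vector $z$ has a positive and a negative entry.
The condition on $p$ gives $p_g=\Pi$ if $z_g>0$, and $p_g=0$ if $z_g<0$.
Thus two consecutive entries in the sorted list of prices differ by at least $\Pi/(m-1)>LV$.
Let $H$ be the set of items whose prices lie above this gap.
It contains every item with $z_g>0$ and none with $z_g<0$, so $z(H)>0$.

We claim that each $x^i$ minimizes $y(H)$ over $y\in P$.
Otherwise there are $g\in H$ and $h\notin H$ with $x^i_g>0$ and $x^i_h<u_h$.
Moving a small amount $\varepsilon>0$ from $g$ to $h$ keeps $x^i$ in $P$, lowers its price by more than $\varepsilon LV$, and lowers $\alpha_iv^i$ by at most $\varepsilon LV$.
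This contradicts $x^i\in D^i(\alpha_i,p)$ and proves the claim.
Since $c/N\in P$, we get
\begin{equation}
\label{e: clearing}
\sum_{i=1}^Nx^i(H)\le c(H),
\end{equation}
contrary to $z(H)>0$. Therefore $\sum_ix^i=c$.

By Proposition~\ref{p: rounding}, there is an allocation $b$ in which each $b^i$ is a $p$-rounding of $x^i$.
We now show that $b$ is EF1.
Let $a^j$ be obtained from $b^j$ by removing one unit of largest price, and let $q_i=q^i(\alpha_i,p)$.
Proposition~\ref{p: level} gives $p\cdot a^j\le\tau_j$ and $\tau_i\le p\cdot b^i+q_i$.
Together with Proposition~\ref{p: demand}(i), this yields
\begin{equation}
\label{e: envy}
\alpha_i\big(v^i(a^j)-v^i(b^i)\big)\le\tau_j-\tau_i\qquad\text{for all agents } i,j.
\end{equation}
Let $i^*$ be an agent whose level is largest, and put $\tau^*=\tau_{i^*}$.
By \eqref{e: weights} we have $\alpha_{i^*}=1$, so \eqref{e: envy} with $i=i^*$ gives
\[
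\tau^*-\tau_j\le v^{i^*}(b^{i^*})-v^{i^*}(a^j)\le V\qquad\text{for all } j.
\]
Hence the minimum in \eqref{e: weights} is attained by its second term, that is, $\tau^*-\tau_i=\delta(\alpha_i-1)$ for every $i$.
Using \eqref{e: envy} again,
\[
v^i(a^j)-v^i(b^i)\le\frac{\tau^*-\tau_i}{\alpha_i}=\delta\,\frac{\alpha_i-1}{\alpha_i}<\delta .
\]
By the choice of $\delta$ we conclude that $v^i(a^j)\le v^i(b^i)$, so $b$ is EF1.

Finally, let $\bar b$ be any allocation. Since $b^i\in D^i(\alpha_i,p)$ for every $i$,
\begin{equation}
\label{e: welfare}
\sum_{i=1}^N\alpha_iv^i(\bar b^i)-\sum_{i=1}^N\alpha_iv^i(b^i)\ \le\ p\cdot\sum_{i=1}^N\bar b^i-p\cdot\sum_{i=1}^Nb^i .
\end{equation}
The right-hand side is zero, and all weights are at least $1$.
\end{proof}

\paragraph{Decomposition into rounds.}
We can now answer the question of Caragiannis and Narang. The first statement below makes no monotonicity assumption.

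\begin{theorem}
\label{t: repeated}
For all $N$ and $T$ and all nonnegative values, there is an EF1 repeated assignment. In particular, EF1 repeated matchings always exist.
If the values are nonincreasing, there is a repeated assignment that is EF1 and Pareto optimal.
\end{theorem}

\begin{proof}
For nonincreasing values, apply Theorem~\ref{t: aggregated} to the aggregated instance and decompose the allocation by Proposition~\ref{p: decomposition}.

For general values we start, as in \cite{CN24}, by giving all agents the same share of each item.
Let $f_g=\lfloor Td_g/N\rfloor$, and set
\[
c'=Td-Nf,\qquad r'=Tk-f(G).
\]
Then $0\le c'_g<N$ for all $g$, and $c'(G)=Nr'$.
If $r'=0$, then $(f,\dots,f)$ is an allocation of the aggregated instance with no envy, and we decompose it.

Otherwise, consider the multi-unit instance with bundle size $r'$, bounds $u'_g=\min\{1,c'_g\}$ and supply $c'$, in which agent $i$ has value $w^i(g,1)=v^i(g,f_g+1)$ for each item with $u'_g=1$.
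This is a valid instance because $c'/N\le u'$, and its values are nonincreasing because $u'\le\one$.
By Theorem~\ref{t: aggregated} it has an EF1 allocation $b$.

We have $f_g+b^i_g\le\lceil Td_g/N\rceil\le T$, so $(f+b^1,\dots,f+b^N)$ is an allocation of the aggregated instance.
For every integer vector $a$ with $0\le a\le u'$,
\[
v^i(f+a)=v^i(f)+w^i(a).
\]
Thus $w^i(b^i)\ge w^i(b^j-e_h)$ implies $v^i(f+b^i)\ge v^i(f+b^j-e_h)$, and the new allocation is EF1.
Proposition~\ref{p: decomposition} turns it into a repeated assignment.
\end{proof}

In the EF1 repeated matching constructed for general values, each agent receives each item $\lfloor T/N\rfloor$ or $\lceil T/N\rceil$ times.
At most $2N-1$ different matchings are needed: $N$ cyclic shifts for the common share, and $T\bmod N$ matchings for the remainder.

\section{Polymatroid and matroid constraints}
\label{sec: matroid}

We consider two further kinds of constraints. The first restricts the sum of the bundles, and the second restricts each bundle.

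Let $\rho:2^G\to\Z_+$ be a nondecreasing submodular function with $\rho(\emptyset)=0$ and $\rho(G)=Nr$. The associated \emph{base polytope} is
\[
C=\{c\in\R^G_+ : c(S)\le\rho(S)\text{ for all }S\subseteq G,\ c(G)=\rho(G)\}.
\]
An \emph{instance with polymatroid supply} is defined like a multi-unit instance, except that the sum of the bundles may be any point of $C$.
We use two consequences of the greedy algorithm \cite[Ch.~44]{Sch03}.
The maximizers of $p\cdot c$ over $C$ are the points with $c(S)=\rho(S)$ for every upper set $S$ of $p$, and they again form the base polytope of an integer polymatroid.
The following version of Proposition~\ref{p: rounding} is proved in the Appendix.

\begin{proposition}
\label{p: rounding polymatroid}
Let $F\subseteq\R^G$ be the base polytope of an integer polymatroid, let $p\in\R^G$, and let $x^1,\dots,x^N\in P$ have their sum in $F$.
Then there are $p$-roundings of $x^1,\dots,x^N$ whose sum is in $F$.
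\end{proposition}

\begin{theorem}
\label{t: polymatroid}
If an instance with polymatroid supply and nonincreasing values has an allocation, then it has one that is EF1 and Pareto optimal.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{t: aggregated}, with the supply $c\in C$ as an additional variable of the fixed point problem.
We require that $\hat c$ maximizes $p\cdot\hat c$ over $C$, and keep the other conditions.
Kakutani's theorem gives a fixed point $(\alpha,p,x,\tau,c)$.
Let $F\ni c$ be the set of maximizers of $p$ over $C$.

To prove $\sum_ix^i=c$, we only need to derive \eqref{e: clearing} again.
Let $\bar b$ be an allocation.
Each $x^i$ minimizes $y(H)$ over $P$ as before, and $H$ is an upper set of $p$. Therefore
\[
\sum_{i=1}^Nx^i(H)\le\sum_{i=1}^N\bar b^i(H)\le\rho(H)=c(H).
\]
By Proposition~\ref{p: rounding polymatroid} there are $p$-roundings $b^i$ of the $x^i$ whose sum is in $F$.
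The proof that $b$ is EF1 is unchanged.
For every allocation $\bar b$, the right-hand side of \eqref{e: welfare} is nonpositive by the definition of $F$. Hence $b$ is Pareto optimal.
\end{proof}

Now let $M$ be a matroid of rank $r\ge1$ on $G$, given by an independence oracle, and suppose that $G$ can be partitioned into $N$ bases.
Each item has one copy, valuations are additive, and an allocation is a partition $(B^1,\dots,B^N)$ of $G$ into bases.
For identical valuations, an EF1 allocation exists by a theorem of B\'erczi, Liu, Reis and Tarnawski \cite{BLRT26}.

We allow different valuations, but assume that they are \emph{two-valued}: agent $i$ values each item at $\beta_i$ or $\gamma_i$, where $0\le\beta_i<\gamma_i$.
The matroid is \emph{base-orderable} if any two bases $B,B'$ admit a bijection $\mu:B\to B'$ such that $B-g+\mu(g)$ and $B'-\mu(g)+g$ are bases for every $g\in B$.
Laminar matroids and gammoids have this property.
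The exchange procedure in the next proof is that of Dror, Feldman and Segal-Halevi \cite{DFS23}, who analyzed it for three agents.
What we add is a potential function that works for every $N$.

\begin{theorem}
\label{t: matroid}
If $M$ is base-orderable and the valuations are two-valued, then an EF1 and Pareto optimal allocation exists, and can be found in strongly polynomial time.
\end{theorem}

\begin{proof}
Let $w^i(g)=1$ if agent $i$ values $g$ at $\gamma_i$, and $w^i(g)=0$ otherwise.
Every base $B$ satisfies $v^i(B)=r\beta_i+(\gamma_i-\beta_i)w^i(B)$.
Call an allocation \emph{optimal} if it maximizes $\sum_iw^i(B^i)$. Optimal allocations are Pareto optimal.
An allocation with $w^i(B^j)\le w^i(B^i)+1$ for all $i,j$ is EF1. Indeed, if $i$ envies $j$, then she does so by $\gamma_i-\beta_i$, and $B^j$ contains an item that she values at $\gamma_i$.

Allocations are the common bases of two matroids on $\{1,\dots,N\}\times G$: the direct sum of $N$ copies of $M$, and the partition matroid that allows one owner per item.
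Thus an optimal allocation $(B^1,\dots,B^N)$ can be computed by weighted matroid intersection.
By Frank's weight splitting theorem \cite{Fra81}, we can write $w^i(g)=w_1(i,g)+w_2(i,g)$ so that this allocation is a base of maximum $w_1$-weight in the first matroid and of maximum $w_2$-weight in the second.
Put $p_g=\max_iw_2(i,g)$. This maximum is attained by the owner of $g$.
For every base $B$ of $M$,
\[
w^i(B)-p(B)\le\sum_{g\in B}w_1(i,g)\le\sum_{g\in B^i}w_1(i,g)=w^i(B^i)-p(B^i).
\]
So $B^i$ attains the maximum $U_i$ of $w^i(B)-p(B)$ over all bases.
The sum $\sum_i(w^i(B^i)-p(B^i))$ is the same for all optimal allocations.
Hence every optimal allocation satisfies
\begin{equation}
\label{e: binary}
w^i(B^i)-p(B^i)=U_i,\qquad w^i(B^j)-w^i(B^i)\le p(B^j)-p(B^i)\qquad\text{for all } i,j.
\end{equation}
In particular, the prices of its bundles differ by at most $r$, and the potential
\[
\phi=\sum_{i=1}^N\big(p(B^i)-p(G)/N\big)^2
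\]
lies between $0$ and $Nr^2$.

Suppose that $w^i(B^j)\ge w^i(B^i)+2$ in the current optimal allocation.
Then $p(B^j)-p(B^i)\ge2$ by \eqref{e: binary}.
Base-orderability gives items $g\in B^i$ and $h\in B^j$ with $w^i(g)=0$ and $w^i(h)=1$ whose exchange leaves both sets bases. We find them by trying all pairs, and exchange them.
This raises $w^i(B^i)$ by $1$ and lowers $w^j(B^j)$ by at most $1$, so the new allocation is optimal.
By the equation in \eqref{e: binary}, $p(B^i)$ rises by exactly $1$, and hence $p(B^j)$ falls by exactly $1$.
It follows that $\phi$ decreases by at least $2$.
After at most $Nr^2/2$ exchanges we reach an optimal allocation that is EF1.
\end{proof}

\section{Combinatorial assignment problems}
\label{sec: applications}

We apply our results to three problems that have a single round. All values are nonnegative, and an empty bundle is never envied.
\begin{itemize}[noitemsep,leftmargin=1.2em]
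\item \emph{Reviewer assignment.}
The agents are papers and the items are reviewers. Each paper needs exactly $r$ different reviewers, and each reviewer has integer lower and upper bounds on her load. Each paper has an additive valuation, given by affinity scores.
\item \emph{Course allocation.}
The agents are students and the items are courses with limited numbers of seats. Each student takes at most $r$ different courses and has an additive valuation.
\item \emph{Allocation with separable concave valuations.}
There are $c_g\ge1$ copies of each good $g$, to be distributed without constraints. The values $v^i(g,t)$ are nonincreasing in $t$.
\end{itemize}

\begin{corollary}
\label{c: applications}
Every feasible instance of these three problems has a solution that is EF1 and Pareto optimal.
\end{corollary}

\begin{proof}
For integer vectors $0\le c^-\le c^+$, the set $\{c: c^-\le c\le c^+,\ c(G)=Nr\}$ is the base polytope of an integer polymatroid whenever it is nonempty.
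Thus reviewer assignment is covered by Theorem~\ref{t: polymatroid} with $u=\one$.

For course allocation we add a dummy item of value zero, with bound $r$ per agent and supply between $0$ and $Nr$, and apply the same theorem.
For separable concave valuations we take $r=c(G)$ and $u=c$, add a dummy item of value zero with bound $r$ and supply $(N-1)r$, and apply Theorem~\ref{t: aggregated}.
In both cases, deleting the dummy item is a bijection onto the original solutions that preserves all values.
It also preserves EF1, because an agent who is satisfied by the removal of a dummy unit had no envy.
\end{proof}

For course allocation, Budish \cite{Bud11} obtains EF1 for far more general preferences, but meets the capacities only approximately.
For separable concave valuations, Chaudhury et al.~\cite{CCG22} give an efficient algorithm that attains EF1 up to a factor of $2+\varepsilon$.
In Corollary~\ref{c: applications} both the constraints and the EF1 inequalities hold exactly.

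\subsection{The case of nondecreasing values}

The monotonicity assumption in the last statement of Theorem~\ref{t: repeated} can be neither dropped nor reversed.

\begin{proposition}
\label{p: negative}
There is an instance with $N=2$, $T=3$, and identical values that are nondecreasing in $t$, in which no repeated matching is both EF1 and Pareto optimal.
\end{proposition}

\begin{proof}
Let the successive units of item $g$ have values $0,2,2$, and those of item $h$ have values $0,0,1$.
Up to exchanging the agents, the aggregated instance has two allocations.
The allocation $(2e_g+e_h,\ e_g+2e_h)$ gives the values $(2,0)$, and the allocation $(3e_g,\ 3e_h)$ gives the values $(2,1)$.
So the first is not Pareto optimal.
The second is not EF1, since $2e_g$ has value $2$ while $3e_h$ has value $1$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{p: rounding}]
Consider the system in the real variables $y^i_g$ that consists of the inequalities
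\begin{equation}
\label{e: laminar}
\lfloor x^i(S)\rfloor\le y^i(S)\le\lceil x^i(S)\rceil
\end{equation}
for every agent $i$ and every singleton or upper set $S$, and of the equations $\sum_iy^i=\sum_ix^i$.
The upper sets of $p$ form a chain, so the supports of the constraints \eqref{e: laminar} form a laminar family on $\{1,\dots,N\}\times G$.
The supports of the equations are pairwise disjoint, and form a second laminar family.
The incidence matrix of the union of two laminar families is TU \cite[Theorem~41.11]{Sch03}.
The system has integer bounds and defines a polytope containing $x$. Any vertex of this polytope is integer and gives the required roundings.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: closed}]
Fix $t\in\{1,\dots,r-1\}$.
The largest entry $\lambda$ of $\pi$ with $x(\{g:\pi_g\ge\lambda\})\ge t$ belongs to $Q_t(x,\pi)$, so this set is nonempty.
The first inequality in \eqref{e: quantile} is preserved when $\lambda$ increases, and the second when $\lambda$ decreases. Thus $Q_t(x,\pi)$ is an interval.
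It is contained in $[\min_g\pi_g,\max_g\pi_g]$ because $0<t<x(G)$.
Since $\pi$ and $\Delta$ are continuous in $(\alpha,p)$, the sets $\Theta^i(\alpha,p,x)$ are nonempty intervals with the stated boundedness.

Let $(x^{(n)},\pi^{(n)},\lambda^{(n)})$ converge to $(x,\pi,\lambda)$, where $\lambda^{(n)}\in Q_t(x^{(n)},\pi^{(n)})$.
For all large $n$,
\[
\{g:\pi_g>\lambda\}\subseteq\{g:\pi^{(n)}_g>\lambda^{(n)}\},\qquad
\{g:\pi^{(n)}_g\ge\lambda^{(n)}\}\subseteq\{g:\pi_g\ge\lambda\}.
\]
As $x^{(n)}\ge0$, this gives $x^{(n)}(\{g:\pi_g>\lambda\})\le t\le x^{(n)}(\{g:\pi_g\ge\lambda\})$.
In the limit we get $\lambda\in Q_t(x,\pi)$, so $Q_t$ has a closed graph.

Now take a convergent sequence in the graph of $\Theta^i$.
The corresponding summands $\lambda_1,\dots,\lambda_{r-1}$ are bounded, so they converge along a subsequence.
By the closedness of the graphs of the $Q_t$ and the continuity of $\pi$ and $\Delta$, the limit of the sequence is in the graph of $\Theta^i$.
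\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: rounding polymatroid}]
We use three standard facts on generalized polymatroids \cite{FT88}.
A nonempty polyhedron given by integer lower and upper bounds on the sums over the members of a laminar family is an integral generalized polymatroid.
So is the base polytope of an integer polymatroid.
The intersection of two integral generalized polymatroids is an integral polyhedron.

By the first fact, the solution set $Y_1$ of \eqref{e: laminar} is an integral generalized polymatroid.
Let $\rho_F$ be the submodular function defining $F$.
For $A\subseteq\{1,\dots,N\}\times G$, let $\rho'(A)$ be the value of $\rho_F$ on the projection of $A$ to $G$.
Then $\rho'$ defines an integer polymatroid, whose base polytope is $Y_2=\{y\ge0:\sum_iy^i\in F\}$.
The polytope $Y_1\cap Y_2$ contains $x$, and therefore contains an integer point. This point gives the required roundings.
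\end{proof}

\end{document}
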